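\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\profile}{\boldsymbol p}
\newcommand{\dd}{{\rm d}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assertion}[thm]{Proposition}

\begin{document}
\title{The $1/e$-Law for the Last Success\\ with an Unknown Number of Trials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
An unknown number $n\geq1$ of independent Bernoulli trials, with success probabilities $p_1=1,p_2,\dots$, occur at uniformly distributed times. An observer who has no prior for $n$ wants to stop at the last success. For $p_k=1/k$, Bruss's $1/e$-law says that she can win with probability at least $1/e$ whatever $n$. We prove this law, with an explicit strategy, whenever $kp_k/(2-p_k)$ is nonincreasing. The constant $2$ is the best possible: for $p_k=\theta/(\theta+k-1)$ the minimax winning probability equals $1/e$ if and only if $\theta\leq2$, and as $\theta\downarrow2$ the deficit is of order $\exp(-4\pi/\sqrt{\theta-2})$. The asymptotically optimal single cutoff is admissible in the same range $\theta\leq 2$ only. We also find the largest margin by which $1/e$ can be exceeded for all large $n$. In the best-choice problem it is asymptotic to $(e-1)^2/(2en^2)$.
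\end{abstract}

\section{Introduction}

In the last-success problem an observer watches $N$ independent Bernoulli trials, and wins if she stops at a success which no other success follows. The $k^\text{th}$ trial succeeds with known probability $p_k$, and $\profile=(p_1,p_2,\dots)$ is called the profile. The best-choice problem is the case $p_k=1/k$. We work in the model with random observation times, where the trials occur at the order statistics of $N$ independent $[0,1]$-uniform variables.

Gnedin and Derbazi \cite{GD} studied this model with a prior distribution for $N$. Here no prior is given. A strategy $\tau$ is judged by the whole sequence of its winning probabilities $W_n(\tau)$ given $N=n$, and the minimax value is
$$v=\sup_\tau\,\inf_{n\geq1}W_n(\tau).$$
We say that {\it the $1/e$-law holds} for $\profile$ if some $\tau$ has $W_n(\tau)\geq1/e$ for all $n\geq1$. The work closest to ours is the following.

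\begin{itemize}
\item[--] Bruss \cite{Bruss84} proved the law for $p_k=1/k$, using the $1/e$-strategy, which takes the first success after time $1/e$. Bruss and Samuels \cite{BS} extended the minimax property to other rank-dependent losses. If the times are not observed, no positive winning probability can be guaranteed \cite{ABT}.
\item[--] When $n$ is known, the bound $1/e$ is available for every profile with $p_1=1$; see Hill and Krengel \cite{HK} and Bruss \cite{Odds,Odds2}.
\item[--] When $n$ is unknown, the law can fail. W\"astlund \cite{W} solved the case $p_k\equiv1$, where $v=0.3529\ldots<1/e$.
\item[--] In what sense the $1/e$-strategy is best under no information has been discussed since 1983. Bruss and Rogers \cite{BR} showed that it is not optimal in the model of Bruss and Yor \cite{BY}. Gnedin \cite{G} studied dominance among best-choice strategies and the trade-off between different $n$, and showed that the minimax strategy is not unique.
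\item[--] For the Karamata--Stirling profile
\begin{equation}\label{KS}
p_k=\frac{\theta}{\theta+k-1},\qquad\theta>0,
\end{equation}
which arises from the Ewens sampling formula, Gnedin and Derbazi \cite{GD} showed that the single cutoff $e^{-1/\theta}$ is asymptotically optimal, with limit winning probability $1/e$. They also observed that for large $\theta$ single cutoffs guarantee very little uniformly in $n$ \cite{Trap}.
\end{itemize}

Two questions remain: for which profiles does the law hold, and by how much can it be beaten? Our main result, Theorem \ref{law}, is that the law holds whenever $p_1=1$ and
\begin{equation}\label{cond}
\frac{k\,p_k}{2-p_k}\quad\text{is nonincreasing in }k.
\end{equation}
This covers every profile with $kp_k$ nonincreasing, and (\ref{KS}) for all $\theta\leq2$. The cutoffs of the strategy are explicit quantiles of beta distributions.

The constant $2$ in (\ref{cond}) cannot be lowered. For the profile (\ref{KS}) we show in Theorem \ref{value} that $v=1/e$ exactly when $\theta\leq2$, and that the transition is of infinite order:
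$$\frac1e-v\asymp\exp\left(-\frac{4\pi}{\sqrt{\theta-2}}\right),\qquad\theta\downarrow2.$$
The second question is answered, for the same family, by Theorem \ref{margin}:
$$\max_\tau\,\liminf_{n\to\infty}\,n^2\Big(W_n(\tau)-\frac1e\Big)=(2-\theta)\,\frac{\theta^2(e^{1/\theta}-1)^2}{2e}.$$
In the best-choice problem the right-hand side is $(e-1)^2/(2e)=0.543\ldots$, and it is attained by a minimax strategy. Finally, the single cutoff $e^{-1/\theta}$ is admissible if and only if $\theta\leq2$ (Theorem \ref{adm}).

The proof of the law has two steps. We first establish it for an artificial clock adapted to the profile, and then show that the real clock is at least as useful. The second step matches quantiles, as in Lehmann's comparison of experiments \cite{Lehmann}, and uses the dispersive order of Lewis and Thompson \cite{LT}. The other results come from an expansion to order $n^{-2}$, which leads to a Riccati equation. They parallel the theory of second-order minimax estimation \cite{Levit} and Brown's explanation of the Stein phenomenon \cite{Brown}, with $\theta$ in the role of the dimension.

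\section{The winning probability for fixed $N=n$}

Unless stated otherwise, $p_1=1$ and $0<p_k<1$ for $k>1$. Under $\prob_n$ the epochs $T_1<\dots<T_n$ are uniform order statistics, independent of the success indicators $X_1,\dots,X_n$. The density of $T_k$ is $nB_{k,n}(t)$, where
$$B_{k,n}(t)=\binom{n-1}{k-1}t^{k-1}(1-t)^{n-k}.$$
A {\it strategy} is a stopping time $\tau$, possibly randomised, of the filtration generated by the epochs and outcomes. We may assume that $\tau$ is either a success epoch or $1$, the latter meaning no stop. The strategy with {\it cutoffs} $b_1,b_2,\dots$ stops at the first success $k$ with $T_k\geq b_k$.

As in \cite{GD}, let $s_0(k+1,n)$ and $s_1(k+1,n)$ be the probabilities of no success and of exactly one success among trials $k+1,\dots,n$. For $1\leq k\leq n$ put
$$\Delta_{k,n}=s_1(k+1,n)-s_0(k+1,n)=s_0(k+1,n)\Big(\sum_{j=k+1}^n\frac{p_j}{1-p_j}-1\Big).$$
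Then $\Delta_{k,n}\leq0$ for $n\leq n_k$ and $\Delta_{k,n}>0$ for $n>n_k$, where
$$n_k=\sup\Big\{n\geq k:\ \sum_{j=k+1}^n\frac{p_j}{1-p_j}\leq1\Big\}\leq\infty$$
is nondecreasing in $k$. Conditioning on $X_k$ gives $s_1(k+1,n)-s_1(k,n)=p_k\Delta_{k,n}$. Hence, for a random $J\in\{0,\dots,n\}$ independent of the outcomes, the probability of exactly one success among trials $J+1,\dots,n$ is
\begin{equation}\label{segment}
\me\, s_1(J+1,n)=s_1(1,n)+\sum_{k=1}^np_k\Delta_{k,n}\,\prob(J\geq k).
\end{equation}
There is a similar formula for any strategy. Define
$$d_{k,n}(t)=nB_{k,n}(t)\,p_k\Delta_{k,n}.$$

\begin{lemma}\label{skip}
For every strategy $\tau$ there are functions $\phi_k:[0,1]\to[0,1]$, not depending on $n$, such that
$$W_n(\tau)-s_1(1,n)=\sum_{k=1}^n\Delta_{k,n}\,\prob_n(X_k=1,\ \tau>T_k)=\sum_{k=1}^n\int_0^1\phi_k(t)\,d_{k,n}(t)\,\dd t.$$
\end{lemma}

\begin{proof}
Let $Z_k=X_{k+1}+\dots+X_n$, and let $J$ be the number of trials strictly before $\tau$. The strategy wins if and only if $Z_J=1$. By telescoping,
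$$1_{\{Z_J=1\}}=1_{\{Z_0=1\}}+\sum_{k=1}^nX_k1_{\{\tau>T_k\}}\big(1_{\{Z_k=1\}}-1_{\{Z_k=0\}}\big).$$
The first equality follows because $Z_k$ is independent of $X_k1_{\{\tau>T_k\}}$. For the second, take $\phi_k(t)=\prob_n(\tau>T_k\,|\,T_k=t,X_k=1)$. Given $T_k=t$, the earlier epochs are uniform order statistics on $[0,t]$, so $\phi_k$ is the same for all $n\geq k$.
\end{proof}

\section{The $1/e$-law for general profiles}

Let $E_1,E_2,\dots$ be independent standard exponential variables, independent of the outcomes. By R\'enyi's representation, the time left after trial $k$, measured on the logarithmic scale as $-\log T_k$, is distributed under $\prob_n$ like
$$R_{k,n}=\sum_{j=k}^n\frac{E_j}{j}.$$
We compare this clock with an artificial one,
\begin{equation}\label{clock}
\Lambda_{k,n}=\sum_{j=k}^n\frac{E_j}{\mu_j},\qquad\mu_j=\frac1{p_j}-\kappa,
\end{equation}
where $\kappa$ is a parameter. For $\kappa=0$ the successes, read backwards on this clock, form a unit Poisson process until the trials run out, so it is natural to accept them when $\Lambda_{k,n}\leq1$. The next lemma shows that this rule is still good for $\kappa$ up to $1/2$.

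\begin{lemma}\label{art}
Suppose $0\leq\kappa\leq1/2$ and $1/p_{j+1}-1/p_j\geq\kappa$ for all $j$. Then for every $n\geq1$ the probability of exactly one success among the trials $k\leq n$ with $\Lambda_{k,n}\leq1$ is greater than $1/e$.
\end{lemma}

\begin{proof}
Let $P_n(u)$ and $Q_n(u)$ be the probabilities of zero successes and of one success among the trials with $\Lambda_{k,n}\leq u$. Write $\lambda_n=1/p_n$ and $\sigma_n=\mu_np_n=1-\kappa p_n$. We have $P_1=e^{-(1-\kappa)u}$ and $Q_1=1-P_1$. For $n\geq2$, conditioning on $E_n$ gives
\begin{align*}
P_n'&=-\mu_nP_n+\mu_n(1-p_n)P_{n-1},&P_n(0)&=1,\\
Q_n'&=-\mu_nQ_n+\mu_n(1-p_n)Q_{n-1}+\sigma_nP_{n-1},&Q_n(0)&=0.
\end{align*}
Put $g_n=e^uP_n-1$, $D_1=0$, and $D_n=\sigma_ng_{n-1}-g_n$ for $n\geq2$. Since $\mu_n(1-p_n)=\sigma_n(\lambda_n-1)$, the first equation becomes
$$g_n'=(\lambda_n-1)D_n+\kappa(g_n+p_n),$$
and this is also true for $n=1$. Therefore, for $n\geq2$,
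$$D_n'=(1-\mu_n)D_n+\sigma_n(\lambda_{n-1}-1)D_{n-1}+\kappa\,p_np_{n-1}(\lambda_n-\lambda_{n-1}-\kappa).$$
The last term is nonnegative and $D_n(0)=0$, so $D_n\geq0$ by induction.

Now let $F_n=Q_n+(1-u)P_n-e^{-u}$. Then $F_n(0)=0$ and
$$F_n'=-\mu_nF_n+\mu_n(1-p_n)F_{n-1}+e^{-u}D_n,\qquad n\geq2.$$
Because $\kappa\leq1/2$, for $u>0$ we have
$$F_1=1-e^{-u}-ue^{-(1-\kappa)u}\geq e^{-u/2}\big(2\sinh(u/2)-u\big)>0.$$
By induction $F_n(u)>0$ for all $n$ and $u>0$. It remains to note that $F_n(1)=Q_n(1)-1/e$.
\end{proof}

The observer cannot read the artificial clock. To transfer the bound to the real one, define $u(k,n)$ for $k\leq n$ by
$$\prob\big(R_{k,n}\leq u(k,n)\big)=\prob(\Lambda_{k,n}\leq1).$$

\begin{lemma}\label{quant}
If $\mu_j/j$ is positive and nondecreasing, then $u(k,n)$ is nondecreasing in each of $k$ and $n$.
\end{lemma}

\begin{proof}
Let $m_j=\mu_j/j$. Fix $k\leq n$, and let $\varphi$ be the increasing function for which $\varphi(\Lambda_{k,n})$ is distributed like $R_{k,n}$. Thus $\varphi(1)=u(k,n)$. For $k\leq j\leq n$ we have $m_k/\mu_j\leq1/j\leq m_n/\mu_j$. By Lemma \ref{disp} in the Appendix, both $\varphi(x)-m_kx$ and $m_nx-\varphi(x)$ are nondecreasing. Since $m_n\leq m_{n+1}$,
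$$\varphi(\Lambda_{k,n+1})\leq\varphi(\Lambda_{k,n})+\frac{E_{n+1}}{n+1},$$
and the right-hand side is distributed like $R_{k,n+1}$. Hence $\prob(R_{k,n+1}\leq\varphi(1))\leq\prob(\Lambda_{k,n+1}\leq1)$, which means that $u(k,n+1)\geq u(k,n)$. In the same way, for $k\geq2$ the inequality $m_{k-1}\leq m_k$ gives
$$\varphi(\Lambda_{k-1,n})\geq\varphi(\Lambda_{k,n})+\frac{E_{k-1}}{k-1},$$
whence $u(k-1,n)\leq u(k,n)$.
\end{proof}

Take $\kappa=1/2$. Then (\ref{cond}) says precisely that $\mu_j/j$ is nondecreasing. Define
\begin{equation}\label{cutoffs}
b_k=\exp\{-u(k,n_k)\},
\end{equation}
where $u(k,\infty)=\lim_nu(k,n)$. In other words, one sums the odds from $k+1$ up to one to find $n_k$, and then chooses $b_k$ so that
$$\prob_{n_k}(T_k\geq b_k)=\prob\Big(\sum_{j=k}^{n_k}\frac{2p_j}{2-p_j}\,E_j\leq1\Big).$$

\begin{thm}\label{law}
Under condition {\rm(\ref{cond})} the cutoffs {\rm(\ref{cutoffs})} are nonincreasing, and the strategy $\tau$ with these cutoffs satisfies
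$$W_n(\tau)>1/e\quad\text{for all }n\geq1.$$
\end{thm}

\begin{proof}
The cutoffs are nonincreasing by Lemma \ref{quant}, because $n_k$ is nondecreasing. So the trials with $T_k\geq b_k$ form a final segment of $\{1,\dots,n\}$, and $\tau$ wins if and only if this segment contains exactly one success. The trials with $\Lambda_{k,n}\leq1$ also form a final segment. Applying (\ref{segment}) to both, with $Q_n$ as in the proof of Lemma \ref{art},
$$W_n(\tau)-Q_n(1)=\sum_{k=1}^np_k\Delta_{k,n}\Big\{\prob\big(R_{k,n}>u(k,n_k)\big)-\prob\big(R_{k,n}>u(k,n)\big)\Big\}.$$
By Lemma \ref{quant}, the expression in braces is nonpositive for $n\leq n_k$ and nonnegative for $n>n_k$. The same is true of $\Delta_{k,n}$, hence $W_n(\tau)\geq Q_n(1)$.

Finally, $\mu_{j+1}-\mu_j\geq\mu_j/j\geq\mu_1=1/2$. So Lemma \ref{art} applies and gives $Q_n(1)>1/e$.
\end{proof}

\paragraph{Remark} Condition (\ref{cond}) implies $p_k\leq2/(k+1)$. If moreover $\sum p_k=\infty$, then the optimal winning probability for known $n$ tends to $1/e$, by the odds theorem \cite{Odds} and the Poisson approximation. In that case $v=1/e$ and the strategy of Theorem \ref{law} is minimax.

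\medskip
Without any assumption on the profile the law fails with every positive constant. To keep the example simple we allow degenerate trials.

\begin{assertion}\label{zero}
There is a profile with $p_1=1$ and all $p_k\in\{0,1\}$ for which $v=0$.
\end{assertion}

\begin{proof}
Fix an integer $L$ and $\delta>0$. Consider a block of trials with successes at $k_1<\dots<k_{L+1}$ and failures in between, whose gaps $\ell_i=k_{i+1}-k_i$ satisfy $\ell_{i+1}+\dots+\ell_L+1\leq\delta\sqrt{\ell_i}$. Under $\prob_n$ the epoch $T_k$ is distributed like $G/(G+G')$, for independent gamma variables of shapes $k$ and $n-k+1$. Gamma laws of shapes $\ell$ and $\ell+1$ differ in total variation by at most $\ell^{-1/2}$. So the laws of $T_{k_i}$ for $n=k_{i+1}-1$ and for $n=k_{L+1}$ differ by at most $\delta$. The conditional probability of stopping at trial $k_i$, given its epoch, does not depend on $n$. Therefore
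$$W_{k_{i+1}-1}(\tau)\leq\prob_{k_{L+1}}(\tau=T_{k_i})+\delta.$$
Averaging over $i\leq L$ gives $\inf_nW_n(\tau)\leq1/L+\delta$, whatever the profile outside the block. Now concatenate blocks with $L\to\infty$ and $\delta\to0$.
\end{proof}

\section{The problem under the Karamata--Stirling profile}

From now on the profile is (\ref{KS}). With $(\theta)_n$ denoting the rising factorial, write
$$b=e^{-1/\theta},\qquad a=1-b,\qquad w_n=\frac{(\theta)_n}{n!},\qquad H_{k,n}=\sum_{j=k}^{n-1}\frac1j,$$
$$C=\tfrac12\theta^2a^2b^{\theta-2}=\frac{\theta^2(e^{1/\theta}-1)^2}{2e}.$$
Recall that $\Gamma(\theta)w_n=n^{\theta-1}(1+O(1/n))$. We have $s_0(k+1,n)=kw_k/(nw_n)$ and $kw_kp_k=\theta w_{k-1}$, and the odds of trial $j$ are $\theta/(j-1)$. Hence
\begin{equation}\label{dkn}
d_{k,n}(t)=\theta^2\,\frac{w_{k-1}}{w_n}\,B_{k,n}(t)\,(H_{k,n}+\log b).
\end{equation}
In this section the constants denoted $K$, and those implied by $O(\cdot)$, depend only on a bound $M$ where one is specified, and are uniform for $\theta$ in compact subsets of $(0,\infty)$.

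\subsection{The single cutoff}

Let $\tau_0$ be the strategy with all cutoffs equal to $b$.

\begin{lemma}\label{single}
{\rm(i)} If $1\leq\theta\leq2$, then $W_n(\tau_0)>1/e$ for all $n\geq1$.

{\rm(ii)} For every $\theta$, $\ W_n(\tau_0)=e^{-1}-C(\theta-1)(\theta-2)n^{-2}+O(n^{-3})$.
\end{lemma}

\begin{proof}
For (i) apply Lemma \ref{art} with $\kappa=1-1/\theta$. Then $\mu_j=j/\theta$ and $\Lambda_{k,n}=\theta R_{k,n}$, so the rule of that lemma is $\tau_0$.

For (ii) we use the fact from \cite{GD} that the successes form a Poisson process under the negative binomial prior of shape $\theta$. Explicitly, the number of successes among trials $k+1,\dots,k+j$ has generating function $(k+\theta z)_j/(k+\theta)_j$, and
$$\sum_{k,j\geq0}w_{k+j}\binom{k+j}{k}(bq)^k(aq)^j\,\frac{(k+\theta z)_j}{(k+\theta)_j}=(1-q)^{-\theta}(1-aq)^{\theta(1-z)}.$$
Taking the coefficient of $z$,
$$\sum_{n\geq1}w_nW_n(\tau_0)q^n=(1-q)^{-\theta}h(q),\qquad h(q)=-\theta(1-aq)^\theta\log(1-aq).$$
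Taylor's formula gives $h(q)=e^{-1}-C(1-q)^2+(1-q)^3g(q)$, where $g$ is analytic for $|q|<1/a$. The coefficients of $g$ decay geometrically, and those of $(1-q)^{3-\theta}$ are $O(n^{\theta-4})$. Thus
$$w_n\big(W_n(\tau_0)-e^{-1}\big)=-C\,\frac{(\theta-2)_n}{n!}+O(n^{\theta-4}),$$
and (ii) follows on dividing by $w_n$.
\end{proof}

\subsection{Perturbed cutoffs}

For a twice continuously differentiable function $\gamma$ on $[0,\infty)$ put $\|\gamma\|=\sup(|\gamma|+|\gamma'|+|\gamma''|)$. Let $\tau_\gamma$ be the strategy whose cutoff $b_k$ is the point of $[b/2,1]$ nearest to
$$b+\frac{ab}{k}\,\gamma\Big(\log\frac kb\Big).$$

\begin{lemma}\label{pert}
If $\eta=\|\gamma\|\leq M$, then for $n\geq1$
$$W_n(\tau_\gamma)-W_n(\tau_0)=\frac{C}{n^2}\big\{2(2-\theta)\gamma-\gamma^2-2\gamma'\big\}+O(\eta n^{-5/2}),$$
where $\gamma$ and $\gamma'$ are evaluated at $\log n$.
\end{lemma}

\begin{proof}
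We have $|b_k-b|\leq\eta/k$. The two strategies agree unless some epoch is within $\eta$ of $b$, which proves the claim for bounded $n$. So let $n$ be large.

The strategy $\tau_\gamma$ passes a success $k$ if and only if $T_k<b_k$ and there is no success $j<k$ with $T_j\geq b_j$. By Lemma \ref{skip},
\begin{equation}\label{split}
W_n(\tau_\gamma)-W_n(\tau_0)=\sum_{k=1}^n\int_b^{b_k}d_{k,n}(t)\,\dd t+{\cal E}_n,
\end{equation}
where
$$|{\cal E}_n|\leq\sum_{j<k\leq n}p_jp_k\,|\Delta_{k,n}|\;\prob_n(b_j\leq T_j<T_k<b_k).$$
For $j<bn/4$ the density of $T_j$ on $[b/2,1]$ is exponentially small in $n$, by Hoeffding's inequality. So the terms of ${\cal E}_n$ with $j<bn/4$, and the integrals in (\ref{split}) with $k<bn/4$, contribute $O(\eta n^{-3})$.

In the other terms of ${\cal E}_n$ we have $p_jp_k=O(n^{-2})$ and $|\Delta_{k,n}|=O(|k/n-b|+1/n)$, and both epochs lie in an interval of length $O(\eta/n)$ around $b$. The expected number of pairs of points in this interval is $O(\eta^2)$. Given the positions of two such points, the index $k$ of the later one is $2$ plus a binomial variable, and $\me|k/n-b|=O(n^{-1/2})$. Hence ${\cal E}_n=O(\eta n^{-5/2})$.

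Now let $bn/4\leq k\leq n$. Put $\xi=k/(bn)-1$, which is bounded and at least $-3/4$, and let $r=\xi^2+1/n$. For $|s|\leq|b_k-b|=O(1/n)$, Taylor expansion gives
\begin{align*}
b_k-b&=\frac an\big\{\gamma+(\gamma'-\gamma)\xi+O(\eta r)\big\},\\
B_{k,n}(b+s)&=B_{k,n}(b)\big\{1+sn\xi/a+O(r)\big\},\\
w_{k-1}/w_n&=b^{\theta-1}\big\{1+(\theta-1)\xi+O(r)\big\},\\
H_{k,n}+\log b&=-\xi+O(r).
\end{align*}
Substituting the first three relations in (\ref{dkn}),
$$\int_b^{b_k}d_{k,n}(t)\,\dd t=\frac{\theta^2ab^{\theta-1}}{n}\,B_{k,n}(b)\,(H_{k,n}+\log b)\,\big\{\gamma+S\xi+O(\eta r)\big\},$$
where $S=\gamma'+(\theta-2)\gamma+\gamma^2/2$. We sum over $k$, treating $B_{k,n}(b)$ as binomial probabilities. Under these, $H_{k,n}+\log b$ has exponentially small mean by (\ref{mean1}), while $\me\xi^2=a/(bn)+O(n^{-2})$ and $\me|\xi|^3=O(n^{-3/2})$. The range $k<bn/4$ is again negligible. The sum is therefore $-\theta^2a^2b^{\theta-2}Sn^{-2}+O(\eta n^{-5/2})$, as required.
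\end{proof}

In terms of $c=\gamma+\theta-2$, Lemmas \ref{single} and \ref{pert} combine to
\begin{equation}\label{riccati}
n^2\big(W_n(\tau_\gamma)-e^{-1}\big)=C\big\{2-\theta-c^2-2c'\big\}(\log n)+O(n^{-1/2}).
\end{equation}

\subsection{A bound for all strategies}

Upper bounds will come from averaging over $n$. Let $c$ be a function on $[0,\infty)$ with $c(x)=-3$ for all large $x$, such that $\gamma=c+2-\theta$ is bounded by $M$ and has Lipschitz constant at most $M$. Define
$$\rho(x)=\exp\int_0^xc(s)\,\dd s,\qquad f(y)=y^{2-\theta}\rho(\log y)=\exp\int_0^{\log y}\gamma(s)\,\dd s,$$
and take the unnormalised prior
$$\pi_n=\Gamma(\theta)w_nf(n)=n\,\rho(\log n)\,(1+O(1/n)),\qquad n\geq1.$$
Put $d_k=\sum_{n\geq k}\pi_nd_{k,n}$ and
$$G_k=\int_0^b\big(d_k(t)\big)_-\,\dd t+\int_b^1\big(d_k(t)\big)_+\,\dd t,$$
where the subscripts denote the negative and positive parts. For $\tau_0$ the functions in Lemma \ref{skip} are $\phi_k(t)=1_{\{t<b\}}$. Hence every strategy satisfies
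\begin{equation}\label{gain}
\sum_n\pi_n\big(W_n(\tau)-W_n(\tau_0)\big)\leq\sum_kG_k.
\end{equation}
The sums may be interchanged because $\sum_k\int|d_{k,n}|\leq p_1+\dots+p_n$ and $\pi_n$ eventually decays like $n^{-2}$.

\begin{lemma}\label{bayes}
With $x_k=\log(k/b)$,
\begin{equation}\label{Gk}
G_k\leq\frac{\rho(x_k)}{k}\big\{C\gamma(x_k)^2+Kk^{-1/2}\big\}.
\end{equation}
Consequently, for every strategy $\tau$,
\begin{equation}\label{hardy}
\sum_n\pi_n\big(W_n(\tau)-e^{-1}\big)\leq\int_0^\infty\rho(x)\big\{C\,(c(x)^2+2-\theta)+Ke^{-x/2}\big\}\,\dd x.
\end{equation}
\end{lemma}

\begin{proof}
Let $Y$ be a sum of $k$ independent geometric variables on $\{1,2,\dots\}$ with mean $1/t$, so that $\prob(Y=n)=tB_{k,n}(t)$. By (\ref{dkn}),
\begin{equation}\label{dk}
t\,d_k(t)=\Gamma(\theta)\theta^2w_{k-1}\,\me\big[f(Y)(H_{k,Y}+\log b)\big].
\end{equation}
Suppose $b/2\leq t\leq1$, and let $\xi=tY/k-1\geq b/2-1$. Then $\me\xi=0$, $\me\xi^2=(1-t)/k$ and $\me|\xi|^m=O(k^{-m/2})$ for each fixed $m$. Also
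\begin{align*}
f(Y)&=f(k/t)\big\{1+\gamma(\log(k/t))\,\xi+O(\xi^2+|\xi|^{M+2})\big\},\\
H_{k,Y}+\log t&=\xi+O(\xi^2+1/k),
\end{align*}
and $H_{k,Y}+\log t$ has mean zero by (\ref{mean2}). Put $s=\log(t/b)$, so that $H_{k,Y}+\log b=(H_{k,Y}+\log t)-s$. The expectation in (\ref{dk}) is then
\begin{equation}\label{bracket}
f(k/t)\Big\{-s+\frac{a\gamma(x_k)}{k}+O\Big(\frac{|s|}k+k^{-3/2}\Big)\Big\}.
\end{equation}

Let $k$ be large. Then $d_k(b/2)>0$. The coefficients of $t^{1-k}d_k(t)$, as a power series in $1-t$, change sign once, from $-$ to $+$. Hence $d_k>0$ on the whole of $(0,b/2]$. On $[b/2,1]$, by (\ref{bracket}), $d_k$ has the sign of $-s$ unless $s=O(1/k)$, and in that range $f(k/t)=f(k/b)(1+O(1/k))$. Integrating with respect to $\dd s=\dd t/t$,
$$G_k=\Gamma(\theta)\theta^2w_{k-1}f(k/b)\Big\{\frac{a^2\gamma(x_k)^2}{2k^2}+O(k^{-5/2})\Big\},$$
which gives (\ref{Gk}). For bounded $k$ we only need $G_k=O(1)$. This holds because $d_k$ is bounded on $[b,1]$ by (\ref{bracket}), and $(d_k)_-$ is at most the finite sum $\sum_{n\leq n_k}\pi_n|d_{k,n}|$.

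To obtain (\ref{hardy}), add $\sum_n\pi_n(W_n(\tau_0)-e^{-1})$ to both sides of (\ref{gain}) and use (\ref{Gk}) and Lemma \ref{single}(ii). Since $\gamma$ and $\log\rho$ are bounded by a multiple of $1+x$ and Lipschitz, the sums can be replaced by integrals over the cells $[x_k,x_{k+1}]$ and $[\log n,\log(n+1)]$, with an error $O(\int\rho e^{-x}\dd x)$. We get the upper bound
$$\int_0^\infty\rho\,\big\{C\gamma^2-C(\theta-1)(\theta-2)+Ke^{-x/2}\big\}\,\dd x.$$
Now $\gamma^2-(\theta-1)(\theta-2)=c^2+2-\theta-2(\theta-2)c$ and $\int\rho c=-1$. The resulting constant term is absorbed in $K\int\rho e^{-x/2}\dd x$, because $\rho(0)=1$ and $c$ is bounded.
\end{proof}

\section{Asymptotics and the minimax value}

\subsection{The largest margin over $1/e$}

\begin{thm}\label{margin}
For every $\theta>0$,
$$\max_\tau\,\liminf_{n\to\infty}\,n^2\big(W_n(\tau)-e^{-1}\big)=C\,(2-\theta).$$
The maximum is attained by $\tau_\gamma$ with $\gamma\equiv2-\theta$. For $1\leq\theta\leq2$ it is also attained by a strategy which has $W_n>1/e$ for all $n\geq1$.
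\end{thm}

\begin{proof}
The choice $\gamma\equiv2-\theta$ gives the stated limit by (\ref{riccati}). For the upper bound, let $c$ be $0$ on $[0,L]$, linear on $[L,L+1]$, and $-3$ afterwards. As $L\to\infty$, (\ref{hardy}) gives, uniformly in $\tau$,
\begin{equation}\label{flat}
\sum_n\pi_n\big(W_n(\tau)-e^{-1}\big)\leq C(2-\theta)L+O(1).
\end{equation}
Here $\sum\pi_nn^{-2}=L+O(1)$, and each $\pi_n$ stays bounded. If $W_n(\tau)-e^{-1}\geq\ell n^{-2}$ for all large $n$, the left-hand side is at least $\ell L-O(1)$. Hence $\ell\leq C(2-\theta)$.

For the last assertion, $\tau_0$ works when $\theta=2$. Let $1\leq\theta<2$ and $0<\eta<2-\theta$. Take $\gamma$ equal to $\eta$ on $[0,L]$ and to $2-\theta$ on $[2L,\infty)$, and increasing in between, with $\gamma',\gamma''=O(1/L)$. Then $2(2-\theta)\gamma-\gamma^2\geq(2-\theta)\eta$ everywhere.

For $n\leq e^{L-1}$ the cutoffs $b_1,\dots,b_n$ are those of the constant function $\eta$. By Lemma \ref{pert} there is an $n_0$, independent of $\eta$ and $L$, such that $W_n(\tau_\gamma)>W_n(\tau_0)$ for $n_0\leq n\leq e^{L-1}$. By Lemma \ref{single}(i) we can fix $\eta$ so small that $W_n(\tau_\gamma)>1/e$ for $n<n_0$. For $n>e^{L-1}$, Lemma \ref{pert} gives
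$$n^2\big(W_n(\tau_\gamma)-W_n(\tau_0)\big)\geq C(2-\theta)\eta-O(1/L),$$
which is positive for large $L$. Since $W_n(\tau_0)>1/e$, the proof is complete.
\end{proof}

\paragraph{The case $\theta=1$.} The $1/e$-strategy exceeds $1/e$ by $\sum_{j>n}a^j/(j(j-1))$, which is exponentially small \cite{Bruss84,Trap}. An observer who knows $n$ has a margin of order $1/n$. Theorem \ref{margin} places the uninformed observer between the two: the cutoffs
$$b_k=\frac1e+\frac{e-1}{e^2k}\qquad\text{give}\qquad W_n=\frac1e+\frac{(e-1)^2}{2e\,n^2}+O(n^{-5/2}),$$
and no strategy achieves a larger constant for all large $n$. The weights used to prove this grow like $n$. So the least favourable prior at this order is the infinite negative binomial prior of shape $2$ from \cite{GD}, and not the uniform or the logarithmic one, which have served as models of ignorance.

\subsection{The transition at $\theta=2$}

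Write $v(\theta)$ for the minimax value under (\ref{KS}).

\begin{thm}\label{value}
We have $v(\theta)=1/e$ for $0<\theta\leq2$, and $v(\theta)<1/e$ for $\theta>2$. Moreover, there are positive constants $K_1,K_2,\varepsilon_0$ such that for $2<\theta<2+\varepsilon_0$
$$K_1\exp\Big(-\frac{4\pi}{\sqrt{\theta-2}}\Big)\leq\frac1e-v(\theta)\leq K_2\exp\Big(-\frac{4\pi}{\sqrt{\theta-2}}\Big).$$
\end{thm}

\begin{proof}
For $\theta\leq2$ the sequence
$$\frac{1/p_k-1/2}{k}=\frac1\theta-\frac1k\Big(\frac1\theta-\frac12\Big)$$
is nondecreasing, so $v(\theta)\geq1/e$ by Theorem \ref{law}. The opposite inequality follows from Theorem \ref{margin}. For $\theta>2$ the right-hand side of (\ref{flat}) is negative when $L$ is large. Since $\sum\pi_n<\infty$, this gives $v(\theta)<1/e$.

Now let $\theta=2+\varepsilon$ with $\varepsilon>0$ small. The constants $K$ below are absolute.

\smallskip
{\it A difficult prior.} Put $L=2\pi/\sqrt\varepsilon+A$ and $\omega=\pi/L$, where $A>0$ will be fixed shortly. Let $c(x)=2\omega\cot(\omega(x+1))$ up to the point $x_*\in(L/2-1,L-1)$ where this function reaches $-3$, and let $c=-3$ afterwards. On $[0,x_*]$ we have $|c|\leq3$ and $c'=-2\omega^2-c^2/2$, so Lemma \ref{bayes} applies with an absolute $M$. On the same interval
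$$\rho(x)=\frac{\sin^2(\omega(x+1))}{\sin^2\omega}\leq K\min(x+1,\,L-1-x)^2.$$
Also $\sin^2(\omega(x_*+1))\leq4\omega^2/9$, so $\rho(x_*)\leq K$. Beyond $x_*$ the function $\rho$ decays at rate $3$. It follows that
$$\int\rho\geq\frac{L^3}K,\qquad\int\rho e^{-x/2}\,\dd x\leq K,\qquad\sum_n\pi_n\leq K\int\rho e^{2x}\,\dd x\leq Ke^{2L},$$
with $K$ enlarged as needed. On $[0,x_*]$ we have $\rho(c^2-4\omega^2)=2(\rho c)'$, and $c(0)>0>c(x_*)$. Therefore
$$\int_0^\infty\rho\,(c^2-4\omega^2)\leq3\rho(x_*)\leq K.$$
Finally $\varepsilon-4\omega^2=4\pi^2((L-A)^{-2}-L^{-2})\geq8\pi^2A/L^3$. So the right-hand side of (\ref{hardy}) is at most $K-A/K$, with $K$ independent of $A$. Fix $A$ to make this at most $-1$. Then every strategy has
$$\inf_nW_n(\tau)-e^{-1}\leq-\frac1{\sum_n\pi_n}\leq-\frac{e^{-2L}}K,$$
which is the first inequality.

\smallskip
{\it A good strategy.} Let $0<\eta\leq1/20$ and $\varepsilon\leq\eta^2$. Put $L=2\pi/\sqrt\varepsilon-2/\eta$ and
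$$c_0(x)=\sqrt\varepsilon\,\cot\Big(\frac{\sqrt\varepsilon}2\Big(x+\frac1\eta\Big)\Big),\qquad0\leq x\leq L.$$
Then $|c_0|\leq2\eta$ and $2c_0'+c_0^2+\varepsilon=0$, so the first two derivatives of $c_0$ are $O(\eta)$. Take $\gamma=c_0+\eta e^{-x/4}-\varepsilon$ on $[0,L-1]$, and bring it smoothly to zero on $[L-1,L]$, so that $\|\gamma\|=O(\eta)$. For $x\leq L-1$ the function $c=\gamma+\varepsilon$ satisfies
\begin{equation}\label{slack}
2-\theta-c^2-2c'=\eta e^{-x/4}\Big(\frac12-2c_0-\eta e^{-x/4}\Big)\geq\frac\eta4\,e^{-x/4}.
\end{equation}
If $\varepsilon$ is small enough in terms of $\eta$, then for all $n\geq1$
$$W_n(\tau_0)\geq e^{-1}-C(\theta-1)(\theta-2)n^{-2}-\eta n^{-5/2}.$$
Indeed, for $n\geq K\eta^{-2}$ this follows from Lemma \ref{single}(ii). For the finitely many other $n$ it follows from Lemma \ref{single}(i) at $\theta=2$, by continuity in $\theta$. Together with Lemma \ref{pert} and (\ref{slack}), this gives
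$$n^2\big(W_n(\tau_\gamma)-e^{-1}\big)\geq\eta\Big(\frac C4\,n^{-1/4}-Kn^{-1/2}\Big),\qquad n\leq e^{L-1}.$$
The right-hand side is positive for $n\geq n_0$, where $n_0$ is absolute. For $n<n_0$ we have $W_n(\tau_\gamma)=W_n(\tau_0)+O(\eta)$. By Lemma \ref{single}(i) and continuity again, we can fix $\eta$ so that this exceeds $1/e$ for all small $\varepsilon$. Thus $W_n(\tau_\gamma)>1/e$ for all $n\leq e^{L-1}$. For larger $n$, (\ref{riccati}) gives $W_n(\tau_\gamma)\geq e^{-1}-Ke^{-2L}$. This is the second inequality.
\end{proof}

\paragraph{Remark} Condition (\ref{cond}) is the case $\kappa=1/2$ of the requirement that $kp_k/(1-\kappa p_k)$ be nonincreasing, and this requirement becomes weaker as $\kappa$ increases. For $1/2<\kappa<1$ it is met by (\ref{KS}) with $\theta=1/(1-\kappa)>2$, where the sequence is constant. So it implies the $1/e$-law if and only if $\kappa\leq1/2$. We do not have a necessary and sufficient condition on a general profile, nor the exact value of $v(\theta)$ for $\theta>2$.

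\section{Admissibility of the single cutoff}

A strategy is {\it admissible} if no other strategy is at least as good for every $n$ and better for some $n$. Dominance in the case $\theta=1$ is the subject of \cite{G}, and we claim no novelty for that instance of the next theorem.

\begin{thm}\label{adm}
The strategy $\tau_0$ is admissible if and only if $\theta\leq2$. For $\theta>2$ and all small $\eta>0$, the strategy with cutoffs $b_k=b-\eta ab/k$ is strictly better than $\tau_0$ for every $n\geq1$.
\end{thm}

\begin{proof}
Let $\theta\leq2$. We use Blyth's method \cite{Blyth}. Suppose $W_n(\tau)\geq W_n(\tau_0)$ for all $n$. For small $\delta>0$, let $\gamma$ be $-\delta$ on $[0,\delta^{-2}]$, linear on the next unit interval, and $-1-\theta$ afterwards. For the corresponding prior we have $f\leq1$ and $\rho(x)\leq f(e^x)$. As $\delta\to0$, $f\to1$ pointwise and
$$\int\rho\gamma^2\leq\delta+O(e^{-1/\delta})\to0.$$
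By (\ref{Gk}), $\sum_{k>m}G_k\leq K(\int\rho\gamma^2+m^{-1/2})$ for every $m$. For fixed $k$, (\ref{dk}) and (\ref{mean2}) show that $d_k(t)$ converges to a positive multiple of $t^{-1}\log(b/t)$. The integrands in $G_k$ are uniformly bounded, as in the proof of Lemma \ref{bayes}, so $G_k\to0$. Thus the right-hand side of (\ref{gain}) tends to $0$. The terms on the left are nonnegative and $\pi_n\to\Gamma(\theta)w_n>0$. Hence $W_n(\tau)=W_n(\tau_0)$ for all $n$.

Let $\theta>2$ and $\gamma\equiv-\eta$, with $0<\eta\leq\theta-2$. By Lemma \ref{pert},
$$W_n(\tau_\gamma)-W_n(\tau_0)=C\eta n^{-2}\big\{2(\theta-2)-\eta+O(n^{-1/2})\big\},$$
which is positive for $n\geq n_0$, with $n_0$ independent of $\eta$. For fixed $n<n_0$ the term ${\cal E}_n$ in (\ref{split}) is $O(\eta^2)$, since it requires two epochs within $\eta$ of $b$. So by (\ref{dkn}) the difference equals
$$\eta\,\frac{\theta^2ab}{w_n}\sum_{k=1}^nB_{k,n}(b)\;\frac{w_{k-1}}k\;(-\log b-H_{k,n})+O(\eta^2).$$
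The factor $w_{k-1}/k$ increases with $k$, because the ratio of consecutive terms is $(\theta+k-1)/(k+1)>1$. The factor $-\log b-H_{k,n}$ also increases, and by (\ref{mean1}) its mean under the probabilities $B_{k,n}(b)$ is $\sum_{j\geq n}a^j/j>0$. By Chebyshev's inequality for two increasing functions, the sum is positive. So for small $\eta$ the difference is positive for all $n<n_0$ as well.
\end{proof}

\section{Appendix}

\subsection{Sums of exponential variables}

The following is a special case of the preservation of the dispersive order under log-concave convolution \cite{LT}. We include a proof.

\begin{lemma}\label{disp}
If $0<\alpha_j\leq\beta_j$ for $j=1,\dots,m$, then the quantile function of $\sum\beta_jE_j$ minus the quantile function of $\sum\alpha_jE_j$ is nondecreasing on $(0,1)$.
\end{lemma}

\begin{proof}
Consider positive variables whose distribution functions are continuous and strictly increasing on $[0,\infty)$. Write $X\preceq Y$ if $F_Y^{-1}-F_X^{-1}$ is nondecreasing. This relation is transitive, and $\alpha E\preceq\beta E$ for $\alpha\leq\beta$. Comparing the horizontal distance between the two graphs with a constant $s$, we see that $X\preceq Y$ if and only if, for every real $s$, the function $g(x)=F_X(x-s)-F_Y(x)$ never passes from a positive value to a negative one as $x$ increases.

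Adding an independent exponential variable of mean $\alpha$ to both $X$ and $Y$ replaces $g$ by
$$\alpha^{-1}e^{-x/\alpha}\int_{-\infty}^xe^{y/\alpha}g(y)\,\dd y.$$
If this is positive at $x$, then $g$ is positive somewhere before $x$. Hence $g\geq0$ after $x$, and the integral stays positive. So the relation $\preceq$ is preserved. The lemma follows by changing one coefficient at a time.
\end{proof}

\subsection{Two harmonic means}

For $0<t\leq1$,
\begin{align}
\sum_{k=1}^nB_{k,n}(t)H_{k,n}&=\sum_{j=1}^{n-1}\frac{(1-t)^j}{j},\label{mean1}\\
\sum_{n\geq k}tB_{k,n}(t)H_{k,n}&=-\log t.\label{mean2}
\end{align}
Both sides of (\ref{mean1}) vanish at $t=1$. Since $H_{k+1,n}-H_{k,n}=-1/k$, the derivative of the left-hand side is
$$-\sum_{k=1}^{n-1}\frac{n-1}k\binom{n-2}{k-1}t^{k-1}(1-t)^{n-1-k}=-\frac{1-(1-t)^{n-1}}{t},$$
which is also the derivative of the right-hand side. Identity (\ref{mean2}) is obtained by differentiating $\sum_{j\geq0}(k)_j(1-t)^j/j!=t^{-k}$ with respect to $k$.

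\end{document}
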